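# A provably correct n-bit binary adder in excitable chemical medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wave-fragments in the light-sensitive Belousov–Zhabotinsky medium can carry bits, but they are hard to keep stable and synchronised. The adders proposed for this medium rest on simulations or experiments with small circuits. We place each fragment in a dim window that moves over a bright background along a path fixed in advance. For the planar two-variable Oregonator with $\epsilon=0.022$, $f=1.4$, $q=0.002$, we prove that such windows store bits indefinitely and perform fan-out, OR and AND-NOT. One input-independent illumination programme then adds any two $n$-bit numbers in area $O(n)$ and time $O(\sqrt n)$. Both orders are optimal. The light in the windows may fluctuate arbitrarily by 10%, whatever the size of the circuit. No parameter of the model is sent to a limit, and every numerical inequality can be checked by hand.

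## 1. Introduction

Logical gates built from Belousov–Zhabotinsky (BZ) waves go back to Tóth and Showalter [1]. De Lacy Costello, Adamatzky, Jahan and Zhang [2] assembled gates into a one-bit half-adder. Their Oregonator simulation needed a different illumination for each non-zero input: $\phi=0.0785$, $0.0774$ and $0.0770$. They found no single level that served all inputs, in the model or in the laboratory.

Later designs include circuits of BZ discs [3], the simulated multi-bit adder of Zhang et al. [4], and Adamatzky's simulated full adder made of fusion gates [5]. The multi-bit designs chain one-bit blocks, so their delay grows linearly with the word length. Stevens et al. [6] used time-dependent light to realise a four-bit square-root circuit in experiment. They pointed out that small differences in wave speed accumulate, so that a large enough circuit of their kind fails unless it is resynchronised.

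We know of no proof that any of these circuits works in the reaction–diffusion equations. The nearest rigorous results concern other systems. Cotler and Rubinfien [7] obtain Turing universality with a purpose-built reaction law. Courdurier and Paduro [8] prove propagation failure in FitzHugh–Nagumo systems by upper and lower solutions.

We construct an adder for every word length and prove it correct, for the equation and the kinetic parameters of [2]. Its delay is $O(\sqrt n)$, and its tolerance to errors in the light does not shrink with $n$. As in [6], the illumination depends on time. It does not depend on the data, and the medium is not measured during the computation.

Several ingredients have precedents. Blocking by a refractory tail is the mechanism of gate $P_2$ in [2], and the basis of OR and AND-NOT appears in [6]. Sakurai et al. [9] steered fragments with light under feedback. Our windows resemble the moving habitats of population dynamics [10]. The weighted energy used below goes back to Fife and McLeod [11] and was applied to moving habitats by Bouhours and Nadin [12].

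Section 2 fixes the model. Section 3 constructs profiles that bound a fragment. Section 4 treats the gates and Section 5 the adders. Section 6 discusses the limitations.

## 2. Modelling technique

The model used in [2] is

$$u_t=\frac1\epsilon\Big(u-u^2-(fv+\phi)\frac{u-q}{u+q}\Big)+D_u\nabla^2u,\qquad v_t=u-v, \tag{1}$$

with activator $u$, inhibitor $v$, and $\epsilon=0.022$, $f=1.4$, $q=0.002$. We work in the whole plane with any $D_u>0$. The illumination $\phi(r,t)$ is bounded and measurable. It satisfies

$$0.009\le\phi\le0.011\ \text{ in the windows},\qquad \phi\ge50\ \text{ elsewhere}. \tag{2}$$

Measure time in units of $\epsilon$ and length in units of $\sqrt{\epsilon D_u}$. Put $w=u-q$ and $m=f(v-q)$. Then

$$w_t=\Delta w+F(w,A),\qquad m_t=\beta w-\epsilon m,\qquad A=\phi+0.0028+m, \tag{3}$$

where

$$F(w,A)=0.001996+\mu w-w^2-A\,G(w),\qquad G(w)=\frac{w}{w+0.004},$$

with $\mu=0.996$ and $\beta=0.0308$. We also fix

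$$c=0.9,\qquad \kappa=0.003,\qquad \eta=10^{-4}.$$

These will be the speed of the windows, the bound on $w$ in an empty window, and the bound on $w$ in the background.

Under (2) the region $0\le w\le0.99$, $0\le m\le1.4$ is invariant. Solutions starting there exist for all time and have $A\ge0.0118$.

System (3) is not order-preserving. We therefore regard the function $A(r,t)$ of the actual solution as a given coefficient, and apply the scalar comparison principle to the first equation. A supersolution is a function $W\ge0$ with $(\partial_t-\Delta)W\ge F(W,A)$ in the weak sense. It may have concave corners, and it need only be tested where $W\le0.99$. If $W\ge w$ initially and on the boundary of a moving region, then $W\ge w$ inside. Subsolutions give lower bounds in the same way.

**Lemma 1.** *If $\phi\ge50$ for $|r-r_0|\le1/\sqrt2$ and $t_0-\frac18\le t\le t_0$, then $w(r_0,t_0)\le\eta$.*

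*Proof.* On $[\eta,1]$ the ratio $G(w)/\sqrt w$ is smallest at an endpoint, so it exceeds $0.99$. Also $0.002+w\le1.2\sqrt w$ there. Hence $F(w,50)\le-48\sqrt w$.

Let $\rho=2|r-r_0|^2+8(t_0-t)$. Then

$$(\partial_t-\Delta)\rho^2=-32\rho-32|r-r_0|^2\ge-48\rho.$$

So $\eta+\rho^2$ is a supersolution. It is at least $1$ on the bottom and side of the cylinder, and equals $\eta$ at $(r_0,t_0)$. ∎

Our windows move at speed less than $1$, and initially $w\le\eta$ outside them. Since $1/\sqrt2+1/8<1$, we get

$$w\le\eta\ \text{ at every point at distance at least 1 from all windows.} \tag{4}$$

For $t_0<1/8$, cut the cylinder off at $t=0$.

## 3. Profiles of a guided wave-fragment

Let $s$ be the distance behind the leading edge of a window, and let $z$ be the coordinate along that edge. A window is the rectangle $Q=[0,9]\times[-L,L]$.

We first find a ceiling for the activator. The ceiling limits the inhibitor that a fragment can produce, and this limit allows us to put a floor under the activator. Define the convex $C^1$ functions

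$$b(s)=\begin{cases}0.004s^2,&s\le4.25,\\ 0.034s-0.07225,&s\ge4.25,\end{cases}\qquad a(s)=0.0135+b(s).$$

### 3.1. The ceiling

For $s\le0$ let $U(s)=\eta+0.0029e^{70s}$. For $s\ge0$ let $U$ solve

$$U'=S(U),\qquad S(w)=(0.99-w)(0.18+0.6w),\qquad U(0)=\kappa.$$

**Lemma 2.** *The function $U$ increases and has a concave corner at $0$. It satisfies $0.899U'-U''\ge F(U,A)$, provided that $A\ge50$ for $s<0$ and $A\ge0.0118$ for $s>0$. For $s\ge0$,*

$$\frac{\beta}{0.899}\int_{-1}^sU\le b(s)+0.00013. \tag{5}$$

*Proof.* The slopes at $0$ are $0.203$ on the left and $S(\kappa)<0.18$ on the right.

For $s<0$ we have $U''\le4900U$, while $F(U,50)\le(21-50/0.007)U<-7000U$.

On $[\kappa,0.99]$ we have $0.0118\,G(w)\ge0.002+0.006w$, since this holds at both ends and $G$ is concave. Hence $F(w,0.0118)\le w(0.99-w)$. For $s>0$ this gives

$$0.899U'-U''-F\ge(0.99-U)(0.72U^2-0.493U+0.0873)\ge0,$$

because the quadratic has negative discriminant.

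We have $s=\int_\kappa^Udw/S(w)$. By the Cauchy–Schwarz inequality, $(U-\kappa)/s$ is at most the mean of $S$ over $[\kappa,U]$. With $\xi=U-\kappa$, that mean is

$$0.1794366+0.2052\xi-0.2\xi^2<0.2321.$$

So the left side of (5) is at most $0.03427(0.00015+0.003s+0.11605s^2)$, which is below $0.004s^2+0.00013$ for all $s$. For $s\ge4.25$ the derivative of the left side is at most $0.03427\cdot0.99<0.034$. ∎

### 3.2. The floor

Define $\psi$ on $[0,9]$ by $\psi(0)=0$ and $\psi'(0)=0.056$, with $\psi''$ the piecewise linear interpolant of the values in Table 1. Consecutive rows are related by

$$\psi'_+=\psi'+\tfrac14(\psi''+\psi''_+),\qquad \psi_+=\psi+\tfrac12\psi'+\tfrac1{24}(2\psi''+\psi''_+).$$

Put

$$K=\psi''-c\psi'+\mu\psi,\qquad R_1=K-\psi^2-a,\qquad R_2=K-\tfrac23\psi^2-2a.$$

**Table 1.** All columns except $s$ are multiplied by 1000. The values of $\psi''$, $\psi'$ and $\psi(9)$ are exact. Those of $R_1$ and $R_2$ are rounded down.

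| $s$ | $\psi''$ | $\psi'$ | $\psi$ | $R_1$ | $R_2$ |
|---|---|---|---|---|---|
| 0 | 82 | 56 | 0 | 18.1 | 4.6 |
| 0.5 | 84 | 97.5 | 38.33 | 18.4 | 4.4 |
| 1 | 72 | 136.5 | 97.08 | 18.9 | 4.5 |
| 1.5 | 46 | 166 | 173.25 | 16.6 | 4.1 |
| 2 | 12 | 180.5 | 260.58 | 11.6 | 4.8 |
| 2.5 | −24 | 177.5 | 350.83 | 4.0 | 6.6 |
| 3 | −46 | 160 | 435.67 | 4.6 | 18.3 |
| 3.5 | −58 | 134 | 509.42 | 6.7 | 30.7 |
| 4 | −62 | 104 | 569.00 | 9.8 | 40.2 |
| 4.5 | −68 | 71.5 | 613.00 | 8.1 | 39.1 |
| 5 | −76 | 35.5 | 639.92 | 8.6 | 33.9 |
| 5.5 | −94 | −7 | 647.42 | 9.7 | 21.1 |
| 6 | −118 | −60 | 631.17 | 21.0 | 8.5 |
| 6.5 | −132 | −122.5 | 585.83 | 56.2 | 8.4 |
| 7 | −138 | −190 | 507.83 | 101.6 | 8.3 |
| 7.5 | −118 | −254 | 396.42 | 152.0 | 8.1 |
| 8 | −42 | −294 | 257.83 | 199.6 | 8.5 |
| 8.5 | 118 | −275 | 112.25 | 234.4 | 8.4 |
| 9 | 370 | −153 | 0 | 260.4 | 13.2 |

The function $\psi$ rises to a single maximum below $0.66$ and then falls to $0$. Integrating its cubic pieces gives

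$$\int_0^9\psi\,ds>3.41,\qquad \int_0^9(s-4.5)\psi\,ds>1.5. \tag{6}$$

**Lemma 3.** *$R_1,R_2\ge2\cdot10^{-4}$ on $[0,9]$.*

*Proof.* Take $\lambda=2$ for $R_1$ and $\lambda=4/3$ for $R_2$. Between nodes, the convexity of $a$ gives

$$R_i''\le-c\psi'''+(\mu-\lambda\psi)\psi''\le1.8(\psi''-\psi''_+)+\max(|\psi''|,|\psi''_+|),$$

where the last expression uses the values at the two nodes. By the table it is at most $0.12$ on $[0,5]$ and at most $0.17$ on $[5,9]$.

On an interval of length $1/2$, $R_i$ can therefore fall below its smaller end value by at most $0.12/32=0.00375$ or $0.17/32<0.0054$, respectively. The nodal values are at least $0.004$ on $[0,5]$ and at least $0.008$ on $[5,9]$. ∎

The inequality $R_1>0$ would suffice for an infinitely wide front. The inequality $R_2>0$ is what keeps a finite fragment from being eroded at its ends. Put

$$h(s,\xi)=\mu\xi-\xi^2-a(s)G(\xi)\quad(\xi\ge0),\qquad h(s,\xi)=0\quad(\xi<0).$$

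**Lemma 4.** *There exist $L>1$, $z_0\in(-L,L)$ and $\Psi\in C^1(Q)$, vanishing on $\partial Q$, such that $0\le\Psi\le\psi$ and*

$$\Delta\Psi-c\Psi_s+h(s,\Psi)\ge0\ \text{ weakly},\qquad \int_0^9\big(\psi(s)-\Psi(s,z_0)\big)\,ds\le0.02. \tag{7}$$

*Proof.* Let $H(s,\xi)=\int_0^\xi h(s,\tau)\,d\tau$. For $\xi\in H^1_0(0,9)$ set

$$I(\xi)=\int_0^9e^{-cs}\big(\tfrac12\xi'^2-H(s,\xi)\big)\,ds.$$

Suppose that $0\le\xi\le\psi$, and write $\theta=\xi/\psi$. Then $\theta^2\psi\in H_0^1$, and Picone's identity reads

$$\xi'^2-(\theta^2\psi)'\psi'=(\xi'-\theta\psi')^2\ge0.$$

Integrating by parts,

$$\int e^{-cs}(\xi'^2-\mu\xi^2)\,ds\ge-\int e^{-cs}\theta^2\psi K\,ds,$$

with equality for $\xi=\psi$. Since $G\le1$, it follows that

$$I(\xi)-I(\psi)\ge\int e^{-cs}(\psi-\xi)\Big[\frac{1+\theta}2K-\frac{1+\theta+\theta^2}3\psi^2-a\Big]ds.$$

The bracket is concave in $\theta$. It equals $R_2/2$ at $\theta=0$ and $R_1$ at $\theta=1$. With $\delta=10^{-4}e^{-9c}$, Lemma 3 gives

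$$I(\xi)\ge I(\psi)+\delta\int_0^9(\psi-\xi)\,ds. \tag{8}$$

Now minimise

$$E(\Psi)=\iint_Qe^{-cs}\big(\tfrac12|\nabla\Psi|^2-H(s,\Psi)\big)\,ds\,dz$$

over all $\Psi\in H_0^1(Q)$ with $\Psi\le\psi$. A minimiser exists by the direct method, since $H$ is bounded on the admissible range. Passing to the positive part does not increase $E$, so we may take $\Psi\ge0$.

The competitor $\psi(s)\min(1,L-|z|)$ has energy at most $2L\,I(\psi)+C_0$, with $C_0$ independent of $L$. Applying (8) on almost every line $z=\text{const}$ yields

$$\delta\iint_Q(\psi-\Psi)\le C_0.$$

For large $L$, some line $z=z_0$ therefore satisfies the second part of (7).

Downward variations of $\Psi$ are admissible, which gives the first part of (7). For regularity, write $\mathcal L=\Delta-c\partial_s$. The Lewy–Stampacchia inequality for the obstacle problem [13] states that

$$0\le\mathcal L\Psi+h(s,\Psi)\le\big(\mathcal L\psi+h(s,\Psi)\big)^+.$$

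So $e^{-cs/2}\Psi$ has bounded Laplacian and vanishes on $\partial Q$. Odd reflection in the sides of $Q$ and interior $W^{2,p}$ estimates give $\Psi\in C^1(Q)$. ∎

We fix $L$, $z_0$ and $\Psi$ from now on. Since $\psi\ge0.6$ on $[4.5,6]$, (7) implies $\max\Psi>0.5$.

### 3.3. A retreating ceiling

The last profile will extinguish a fragment. Let $V$ be the $C^1$ function that equals $0.02$ for $\xi\le0$ and has the piecewise constant second derivative in Table 2. Put $B=0.899V'-F(V,0.09)$.

**Table 2.** The values of $B$ are rounded down. The others are exact.

| $\xi$ | 0 | 0.5 | 1 | 2 | 2.6 |
|---|---|---|---|---|---|
| $V''$ on the next interval | 0.05 | 0.07 | 0.085 | 0.06 | 0 |
| $V'$ | 0 | 0.025 | 0.06 | 0.145 | 0.181 |
| $V$ | 0.02 | 0.02625 | 0.0475 | 0.15 | 0.2478 |
| $B$ | 0.0534 | 0.0731 | 0.0898 | 0.0891 | 0.0638 |

**Lemma 5.** *$0.899V'-V''\ge F(V,0.09)$ almost everywhere, and $V(7)>1$.*

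*Proof.* We need $B\ge V''$. This is clear for $\xi<0$.

On each of the four bounded intervals, take $V$ as the independent variable. Then $V'$ is the square root of an affine function, so $B-V^2$ is concave. Thus $B$ is at least its smaller end value minus a quarter of the squared increment of $V$. The four lower bounds are $0.053$, $0.072$, $0.086$ and $0.061$, and each exceeds $V''$.

For $\xi\ge2.6$ we have $G(V)\ge0.984$, so $F\le0.25-0.0885<0.899\cdot0.181$. Finally, $V(7)=1.0442$. ∎

## 4. Guided gates

### 4.1. Motion of the windows

Put

$$\Gamma=\max_Q(|\Psi_s|+|\Psi_z|),\qquad \gamma=\min(5\cdot10^{-4},\,10^{-4}/\Gamma),\qquad T=600,\qquad D=2L+600.$$

Let $X(t)$ run at speed $c$ round a circle of radius $10D/\gamma$, with unit tangent $e(t)$ and unit normal $e^\perp(t)$.

Each window is labelled by a *marker* $p(t)$, a point that moves in an auxiliary plane at speed at most $\gamma/2$. The window is the set

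$$\{X+p-se+ze^\perp:(s,z)\in Q\}.$$

Thus all windows circle in step, and the computation is directed by slow motions of their markers.

Consider a fixed point of the medium within distance $2D$ of $X+p$. Since $|e'|=0.09\gamma/D$, its coordinates in the frame of the window obey

$$|\dot s-c|\le\gamma,\qquad|\dot z|\le\gamma. \tag{9}$$

We use four operations. In each of them one marker rests at $p$, and every lateral offset changes at rate at most $\gamma/4$. This respects the speed limit for markers.

- **Copy.** A new marker $p+\lambda e^\perp$ moves from $\lambda=0$ to $\lambda=D$.
- **Merge.** A second marker $p+\lambda e^\perp$ moves from $\lambda=D$ to $\lambda=0$, where it is identified with the first.
- **Erase.** The window is lit with $\phi\ge50$ for one time unit.
- **Inhibit.** Call the window of $p$ the *leader*. The *follower* has marker $p-11e+\lambda e^\perp$, initially with $\lambda=D$. First the leader is widened: auxiliary markers $p+\theta\lambda_1e^\perp$, for all $\theta\in[-1,1]$, spread out as $\lambda_1$ grows from $0$ to $2L+1$. Then $\lambda$ is reduced to $0$ and held there for $36100$ time units. Finally both motions are reversed.

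Markers that are not in the same operation stay at least $D$ apart. Successive operations on a marker are separated by a pause of length $T$.

The windows in a copy, in a merge, or in a widened leader share the coordinate $s$. We call such a family a *row*. Any other window is a row by itself. The *collar* of a row is the union of the rectangles $[-1,10]\times[-L-1,L+1]$ around its windows. Collars of different rows have disjoint interiors.

A window is *full*, with value 1, if $w\ge\Psi$ on it. A row is *empty*, with value 0, if $w\le\kappa$ on its collar. So $u>0.5$ somewhere in a full window, and $u\le0.005$ throughout an empty one.

The initial data are any functions such that

$$0\le m\le1.4\eta,\qquad \psi(s)\le w\le U(s)\ \text{ in input windows of value 1},\qquad 0\le w\le\eta\ \text{ elsewhere}. \tag{10}$$

For example, $w=\min(0.17s,\,0.66)$ is an admissible input. It lies above $\psi$ by Table 1, and below $U$ because $S>0.17$ on $[\kappa,0.66]$.

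### 4.2. Storage, fan-out and OR

**Lemma 6.** *At all times $w\le\eta$ outside the collars and $w\le U(s)$ in each collar. An empty row stays empty unless it is merged with a non-empty one.*

*Proof.* By (4), $w\le\eta$ outside the collars and on their boundaries. The part $s<0$ of a collar is bright. By (9) and Lemma 2, $U(s)$ is a supersolution in the collar, and $U\ge\eta$. The constant $\kappa$ is also a supersolution, since

$$F(\kappa,0.0118)=0.004975-\tfrac37\cdot0.0118<0. \qquad ∎$$

**Lemma 7.** *A full window stays full, except possibly while it follows a non-empty leader.*

*Proof.* Let $r$ be a point of the window at time $t$, and look back over the last $\min(t,T)$ time units. We regard a marker as coinciding with its partner before it is created and after it is absorbed.

Suppose that during this period $r$ lay in the collar rectangle of another marker. From then until $t$ the two markers were within $2(L+11)+cT+1<D$ of each other. So they were in the same operation, or coincided.

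It follows that $r$ met only the collar of its own row and, if the window is a follower, the collar of its leader. A point of a leader cannot have met the follower's collar, which lies in $s\ge10$.

By (9), the coordinate $s$ of $r$ grew at rate at least $0.899$. The leader's collar has length $11$, and $w\le\kappa$ there if the leader is empty. Integrating the second equation of (3), and using Lemma 6 and (5), we get

$$m(r,t)\le1.4e^{-\epsilon T}+1.4\eta+\frac{\beta}{0.899}\Big(11\kappa+\int_{-1}^sU\Big)\le b(s)+0.0015.$$

Hence $A\le a(s)+0.0018$ in the window, and $F(\xi,A)\ge h(s,\xi)+10^{-4}$ for all $\xi\ge0$. By (7) and (9),

$$(\partial_t-\Delta)\Psi=\dot s\Psi_s+\dot z\Psi_z-\Delta\Psi\le h(s,\Psi)+\gamma\Gamma\le F(\Psi,A).$$

So $\Psi$ is a subsolution. On the boundary of the window, $w\ge0=\Psi$. ∎

We write $xy$ for conjunction, $x+y$ for disjunction and $\bar x$ for negation. Lemmas 6 and 7 show that a window keeps its value between operations, for any length of time. They also show that copying realises $x\to\langle x,x\rangle$ and merging realises $\langle x,y\rangle\to x+y$. By Lemma 1, erasing realises $x\to0$.

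### 4.3. The AND-NOT gate

**Lemma 8.** *With leader $x$ and follower $y$, inhibition realises $\langle x,y\rangle\to\langle x,\bar xy\rangle$.*

*Proof.* By Lemmas 6 and 7 the leader keeps its value, and so does the follower when $x=0$. It remains to show that a full leader empties the follower.

Every translate in the widened leader is full, by Lemma 7. In the leader's coordinates, therefore,

$$w\ge\Psi(s,z_0)\qquad\text{for }0\le s\le9,\ |z|\le L+1.$$

During the holding period the follower occupies $11\le s\le20$, $|z|\le L$. Let $t_0$ be 23 time units after that period begins. From then on, each point of the follower has recently crossed the whole of the widened leader, with $|z|\le L+1$.

We have $\epsilon/0.899<0.0245$ and

$$e^{-0.0245(20-s)}\ge0.683\,\big(1+0.0245(s-4.5)\big).$$

So (3), (6), (7) and (9) give, at each point of the follower,

$$m\ge\frac{\beta}{0.901}\int_0^9e^{-0.0245(20-s)}\Psi(s,z_0)\,ds\ge0.03418\,(0.683\cdot3.41-0.02)>0.0782.$$

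Thus $A\ge0.09$ in the follower. The rest of its collar is bright, so $A\ge0.09$ there too.

Now use the follower's coordinates, and put $\nu=5\cdot10^{-4}$. Since $\dot s-\nu\ge0.899$, Lemma 5 shows that

$$V\big(s+8-\nu(t-t_0)\big)$$

is a supersolution in the collar. It exceeds $1$ at time $t_0$ and exceeds $\eta$ at all times. At time $t_0+36000$ it equals $0.02$ throughout the collar.

On $[\kappa,0.02]$ we have $F(w,0.09)\le0.002+w-0.09G(w)\le-0.03$, by convexity and the values at the ends. So the spatially constant function that falls linearly from $0.02$ to $\kappa$ in one time unit is a supersolution. The follower is then empty, and it stays empty by Lemma 6. ∎

The outputs of every operation satisfy the same bounds as its inputs. Errors therefore do not accumulate, however many operations are composed.

## 5. Binary adders

### 5.1. One-bit half-adder

The five operations in Table 3 turn $\langle x,y\rangle$ into the carry $xy$ and the sum $x\oplus y$. Each input is injected once, and there are no by-products.

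**Table 3.** Values of the windows after each step.

| Operation | Window 1 | Window 2 | Window 3 |
|---|---|---|---|
| Start | $x$ | | $y$ |
| Copy 1 to 2 | $x$ | $x$ | $y$ |
| 3 inhibits 2 | $x$ | $x\bar y$ | $y$ |
| 1 inhibits 3 | $x$ | $x\bar y$ | $\bar xy$ |
| 2 inhibits 1 | $xy$ | $x\bar y$ | $\bar xy$ |
| Merge 3 into 2 | $xy$ | $x\oplus y$ | |

### 5.2. The n-bit adder

**Theorem 1.** *There is an absolute constant $C$ with the following property. For each $n$ there is a motion of windows, with $2n$ input and $n+1$ output windows, that stays in a square of side $C\sqrt n$ and adds $n$-bit numbers in time $C\sqrt n$.*

*More precisely, take any two $n$-bit numbers, any initial data (10) encoding them, and any illumination satisfying (2). Then at all times $t\ge C\sqrt n$:*

- *$u>0.5$ somewhere in the $i$-th output window if the $i$-th bit of the sum is 1;*
- *$u\le0.005$ throughout that window if the bit is 0.*

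*Every Boolean map that sends the zero input to the zero output can be computed with the same tolerance and read-out. With one extra input fixed at 1, so can every Boolean map.*

*Proof.* We have fan-out and OR, and the half-adder supplies AND and XOR. An unwanted bit is erased and then merged into another. Markers parked far enough apart can be brought together in any order, one at a time, so no crossover device is needed.

A Boolean function that vanishes at zero is an XOR of non-empty products of its variables. A constant 1 supplies the missing constant term. This proves the last two assertions.

For addition we use the usual generate and propagate signals (see [14]). Let $k=\lceil\sqrt{n+1}\,\rceil$, and pad both numbers to $k^2$ bits with empty windows. Divide a square of the marker plane into $k\times k$ cells. Assign bit position $jk+i$ to cell $i$ of line $j$. Then proceed as follows.

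1. Each cell computes $g=xy$ and $\pi=x\oplus y$. An incoming carry $\chi$ leaves that cell as $g+\pi\chi$.
2. In all lines at once, a pair $(g^*,\pi^*)$ passes from the first cell to the last. It starts as the first cell's $(g,\pi)$, and each later cell replaces it by $(g+\pi g^*,\ \pi\pi^*)$. At the end, the whole line acts on a carry by $\chi\mapsto g^*+\pi^*\chi$.
3. One pass along the last column, starting from $\chi=0$, finds the carry entering each line.
4. In all lines at once, that carry is moved to the first cell and then passed along the line. Each cell outputs $\pi\oplus\chi$ and hands on $g+\pi\chi$.

This takes $O(k)$ rounds. Each round consists of a bounded number of operations within disjoint cells or pairs of adjacent cells, and each cell holds a bounded number of markers.

A cell whose side is a large fixed multiple of $D$ has room for these operations with the required separations. A round then takes bounded time. The windows stay within a bounded distance of a translate of the marker square, so the side and the time are both $O(k)$. Afterwards the output markers are left at rest, and Lemmas 6 and 7 preserve their values. ∎

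### 5.3. Optimality

Disjoint input sites of unit area already occupy area $2n$. For the delay, we adapt the distance argument of Chazelle and Monier [15] to equation (1).

**Theorem 2.** *Consider any $n$-bit adder for (1) whose bounded illumination $\phi\ge0$, static or not, is independent of the input. Assume that:*

- *the initial data lie in $[q,1]$, and changing one input bit changes them only in a site reserved for that bit;*
- *the $2n$ sites are disjoint, each with area at least $1$ and diameter at most $d$;*
- *there is a set of diameter at most $d$ on which, at time $t$, any two inputs with different final carries give values of $u$ that differ somewhere by at least $1/4$.*

*Then $3.4\,t\ge\sqrt{2n/\pi}-2d-\ln4$.*

*Proof.* The final carry depends on every input bit, as the sum of $2^i$ and $2^n-2^i$ shows. Take two inputs that differ in one bit and have different final carries. Put $d_1=|u_1-u_2|$ and $d_2=|v_1-v_2|$.

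Since $G$ is increasing and at most $1$, Kato's inequality gives

$$\partial_td_1\le\Delta d_1+d_1+1.4\,d_2,\qquad \partial_td_2\le\epsilon d_1.$$

This linear system is cooperative. Let $r_0$ be any point of the site of that bit, and let $\omega$ be any unit vector. The function $\exp(3.4t+d-\omega\cdot(r-r_0))$, taken for both components, is a supersolution that dominates the initial differences. Hence

$$d_1(r,t)\le\exp(3.4t+d-|r-r_0|).$$

So every site lies within distance $3.4t+2d+\ln4$ of a fixed point of the read-out set. A disc of that radius must have area at least $2n$. ∎

The adder of Theorem 1 satisfies these assumptions with $d$ independent of $n$. Its area and its delay are therefore both of optimal order.

## 6. Summary and discussion

We have proved that the light-sensitive Oregonator, at the kinetic parameters of [2], adds numbers of any length under one input-independent illumination programme. The delay is of order $\sqrt n$, compared with order $n$ for chains of one-bit adders, and this order cannot be improved. The moving edge of a window fixes both the size and the timing of a fragment. This is why the 10% tolerance holds for circuits of any depth, even when the fluctuations are chosen adversarially.

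The result concerns the model, and we report no simulation or experiment. It has three practical limitations.

- The background level $\phi\ge50$ acts as an almost perfectly absorbing wall. It is far above the value $0.1$ used for the background in [6].
- The constants, including the width of the windows and the duration of an operation, are large. We have not tried to optimise them.
- An input must be a tapered fragment lying between $\psi$ and $U$. An arbitrary stimulus is not covered.

The construction also relies on moving light. It does not prove the correctness of the static designs of [4,5], and a corresponding theorem for a static pattern at these parameters remains open.
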